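\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\CM}{\mathcal M}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sheaves of large rank on $\bP^2$]{Sheaves of large rank on $\bP^2$ and their entropy beyond the Cardy limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler numbers of moduli spaces of rank $r$ sheaves on $\bP^2$ are coefficients of mixed mock modular forms, and the Circle Method gives their growth for fixed $r$. We prove an asymptotic formula which is uniform in $r$, for every fixed slope and all sufficiently large discriminants $\Delta$. It determines the growth when all Chern characters are scaled together, and it shows that the Cardy formula fails as soon as $r$ has the size of $\Delta^{1/4}$. We also obtain the large $N$ limit of the Vafa--Witten partition function of $\bP^2$ near $\tau=0$. The proof identifies the generating function of all ranks with the phase shift of an entire curve on a cubic surface.
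\end{abstract}
\maketitle

\section{Introduction and Statement of Results}

Vafa and Witten \cite{VW} predicted from $S$-duality that the Euler numbers of moduli spaces of sheaves on a surface are Fourier coefficients of modular objects. One of the main uses of modularity is to find how fast these numbers grow, since their logarithm is the entropy of a system of branes. The Circle Method does this in the Cardy limit, where the rank is fixed and $c_2\to\infty$. Large $N$ gauge theory and black hole counting call for a different limit, in which the rank grows together with the other charges. This paper treats that limit for $\bP^2$.

Let $\CM(\gamma)$ be the moduli space of Gieseker semistable sheaves on $\bP^2$ with invariants $\gamma=(r,c_1,c_2)$. Its slope, discriminant and expected dimension are
\[
\mu:=\frac{c_1}{r},\qquad \Delta:=\frac1r\Big(c_2-\frac{r-1}{2r}c_1^2\Big),\qquad \dim\gamma:=r^2(2\Delta-1)+1.
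\]
Let $\chi(\gamma)$ be the Euler number of the intersection cohomology of $\CM(\gamma)$ if stable sheaves exist, and $0$ otherwise. If $\gamma$ is primitive in $K(\bP^2)$, then $\CM(\gamma)$ is smooth and $\chi(\gamma)$ is its ordinary Euler number. With $e(u):=e^{2\pi iu}$ and $q:=e(\tau)$, the rational invariants and their generating functions are
\[
\overline\chi(\gamma):=\sum_{k\mid\gamma}\frac{(-1)^{\dim\gamma-\dim(\gamma/k)}}{k^2}\chi(\gamma/k),\qquad
h_{r,\mu}(\tau):=\sum_{c_2}\overline\chi(r,r\mu,c_2)\,q^{r(\Delta-\frac18)},
\]
where $\gamma/k$ is formed in $K(\bP^2)$. Throughout, $m$ denotes the denominator of $\mu$, so $r$ runs through the multiples of $m$.

G\"ottsche \cite{Go} showed that $h_{1,0}=\eta^{-3}$, where $\eta$ is Dedekind's eta-function. Starting from work of Yoshioka \cite{Yo}, Bringmann and Manschot \cite{BM} expressed $h_{2,\mu}$ through Hurwitz class numbers and found an exact formula of Rademacher type for its coefficients. Bringmann and Nazaroglu \cite{BN} found such a formula in rank $3$. In arbitrary rank, Toda \cite{To} and Manschot \cite{Man} wrote $h_{r,\mu}$ in terms of indefinite theta series and Appell functions. Alexandrov, Manschot and Pioline \cite{AP,AMP} predicted its modular completion. Recently Mizuno \cite{Mi} proved mock modularity, of depth at most $r-1$, for a class of Gromov--Witten series which by \cite{AB,Ar} includes all $h_{r,\mu}$.

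These results give no control as $r\to\infty$. The transformation law in rank $r$ contains $(r-1)$-fold iterated integrals. They are of lower order for fixed $r$, but we will see that they change the exponential growth rate in $r$. To our knowledge, asymptotic formulas with unbounded rank were known only for moduli spaces on the boundary of the region of existence. These are Kronecker moduli spaces \cite{Dr}, whose growth is studied in \cite{We,Mai}.

To state our main result, let $B_2(x):=x^2-x+\frac16$, write $\{x\}$ for the fractional part, and put
\[
\CB(\mu):=\sum_{k=1}^\infty\frac{B_2(\{k\mu\})}{k^{5/2}}.
\]

\begin{theorem}\label{th:main}
For every $\mu\in\Q$ there are a constant $\Delta_0$ and a real-analytic function $S_\mu$ on $(\Delta_0,\infty)$ with the following property. For all $\gamma$ of slope $\mu$, of discriminant $\Delta>\Delta_0$ and of arbitrary rank $r$, we have, with $\nu:=8\Delta-1$,
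\[
\chi(\gamma)=\frac{2}{r^3\nu^{3/2}}\,e^{rS_\mu(\Delta)}\Big(1+O\big(\nu^{-\frac14}\big)\Big).
\]
The implied constant depends only on $\mu$. If $\Delta$ is fixed and $r\to\infty$, the last factor tends to a positive limit. Moreover
\[
S_\mu(\Delta)=\frac{\pi}{2}\nu^{\frac12}-\frac{3\zeta(\frac32)}{2\pi}\nu^{-\frac14}-\frac{9}{4\pi}\nu^{-\frac12}
+\Big(\frac{27\zeta(\frac12)}{8\pi^2}-\frac32\CB(\mu)\Big)\nu^{-\frac34}+O\big(\nu^{-1}\big).
\]
\end{theorem}

Thus $\chi(k\gamma)\sim C(\gamma)k^{-3}e^{krS_\mu(\Delta)}$ as $k\to\infty$, with $C(\gamma)>0$. The theorem also gives the exact range in which the fixed rank formula remains true.

\begin{corollary}\label{cor:cardy}
Consider a sequence of classes $\gamma$ of fixed slope with $\Delta\to\infty$.
\begin{enumerate}
\item We have $\log\chi(\gamma)\sim\pi\sqrt{\dim\gamma}$, however the rank varies.
\item If $r\Delta^{-1/4}\to\kappa\in[0,\infty]$, then
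\[
\frac{\chi(\gamma)}{\frac14(\dim\gamma)^{-3/2}e^{\pi\sqrt{\dim\gamma}}}\longrightarrow\exp\Big(-\frac{3\zeta(\frac32)}{2^{7/4}\pi}\,\kappa\Big).
\]
\end{enumerate}
\end{corollary}

We deduce Theorem \ref{th:main} from the following large $N$ limit of the partition function.

\begin{theorem}\label{th:free}
Fix $\mu\in\Q$ and put $t:=-i\tau$. On a sector $|\arg t|<\frac\pi4$, $0<|t|<t_0$, there is a holomorphic function $s_\mu$, real for real $t$, such that uniformly in $r$
\[
h_{r,\mu}(\tau)=\frac{t^{3/2}}{r^{5/2}}\exp\Big(r\Big(\frac{\pi}{4t}-s_\mu(t)\Big)\Big)\Big(1+O\big(|t|^{\frac12}\big)\Big).
\]
The last factor converges as $r\to\infty$, and
\begin{equation}\label{eq:smu}
s_\mu(t)=\frac{3\zeta(\frac32)}{2\pi}t^{\frac12}+\frac{9}{4\pi}t+\Big(\frac32\CB(\mu)-\frac{27\zeta(\frac12)}{8\pi^2}\Big)t^{\frac32}+O\big(|t|^2\big).
\end{equation}
\end{theorem}

The proof treats all ranks at once, through the series
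\[
A_\mu(Y):=\sum_{m\mid r}r\,h_{r,\mu}(\tau)\,Y^r .
\]
To describe it we need some more notation. Let $\theta=(\theta_0,\theta_1,\theta_2)$, where
\[
\theta_j(u):=\sum_{n\equiv j\ (3)}q^{\frac{n^2}6}e\Big(-\frac{nu}3\Big),\qquad\text{and let}\quad D:=-\frac{3}{2\pi i}\frac{d}{du}.
\]
The map $\theta$ embeds $\C/3(\Z+\tau\Z)$ in $\bP^2$ as a cubic of the Hesse pencil. Hence there is a unique cubic form $F$ with
\[
F(\theta)=0,\qquad \nabla F(\theta)=\theta\times D\theta .
\]
Consider power series $f=\theta+\sum_{k\ge1}f^{(k)}(u)Y^k$ whose coefficients are entire $\C^3$-valued functions of period $3m$. We call $f$ \emph{admissible} if there are $\alpha_\pm,\xi_\pm\in Y\C[[Y]]$ such that each coefficient of $f(u)-e^{\alpha_\pm}\theta(u+\xi_\pm)$, divided by $|\theta(u)|$, decays exponentially as $\im u\to\pm\infty$.

\begin{proposition}\label{prop:shift}
For all $\tau$ and $\mu$ the equation
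\begin{equation}\label{eq:cubic}
F(f(u))=\eta^5(\tau)\,q^{\frac{\mu^2}2}e(-\mu u)\,Y
\end{equation}
has exactly one admissible solution with $\alpha_+=\xi_+=0$. Every admissible solution satisfies
\begin{equation}\label{eq:shift}
\frac{2\pi i}{3}(\xi_--\xi_+)=A_\mu\big(Ye^{-3\alpha_+}e(\mu\xi_+)\big).
\end{equation}
\end{proposition}

\noindent We add three remarks.
\begin{enumerate}
\item The constant $\Delta_0$ depends on $\mu$. We do not treat the discriminants between $\Delta_0$ and the boundary of the region of existence.
\item The slope first enters the entropy through $\CB(\mu)$. This function is Lipschitz continuous on $\R$ and has a corner at every rational number.
\item The cubic surface behind \eqref{eq:cubic} is a mirror in the sense of Gross, Hacking and Keel \cite{GHK}. Mizuno \cite{Mi} compactifies such mirrors by an elliptic curve, and Lemma \ref{lem:theta} below is an explicit form of this in our case. The integral equation in Section \ref{sec:asym} is of the type introduced in \cite{GMN} and applied to D4-branes in \cite{AP}. Continuing such an equation past a zero of its integrand is an idea of Dorey and Tateo \cite{DT}. The same second sheet of $\Li_{3/2}$ occurs for the exclusion process \cite{DA}.
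\end{enumerate}

The paper is organized as follows. Section \ref{sec:gen} recalls how the Euler numbers are encoded in a scattering diagram and proves Proposition \ref{prop:shift}. In Section \ref{sec:asym} we solve \eqref{eq:cubic}, first crudely for all $\tau$ and then precisely near $\tau=0$, and apply the Circle Method.

\section{Generating functions and a cubic surface}\label{sec:gen}

We use three known facts. The first is that each $h_{r,\mu}$ converges absolutely for $0<|q|<1$; see \cite[Corollary 1.2]{To} or \cite[Theorem A]{Mi}.

For the other two, let $v_0,v_1$ be a positive basis of $\Z^2$, put $v_2:=-v_0-v_1$, and read the indices modulo $3$. Let a ray $\R_{\ge0}v$, with $v$ primitive, carry a function $W$. Crossing it counterclockwise acts on $\Q[\Z^2][[q^{1/3}]]$ by $z^w\mapsto z^wW^{\det(w,v)}$. Place the function $1+q^{1/3}z^{3v_j}$ on $\R_{\ge0}v_j$ for $j=0,1,2$. There is a unique way to place further factors
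\[
W_v\in1+q^{\frac13}z^{-3v}\,\Q[z^{-3v}][[q^{\frac13}]]
\]
on the rays $\R_{\geq0}v$ such that a full turn acts trivially \cite{GPS}. This diagram is invariant under permutations of the $v_j$.

The second fact is that for $0\le\mu<1$ and $v=m(1-\mu)v_0+m\mu v_1$ we have
\begin{equation}\label{eq:AB}
\log W_v=\sum_\gamma\frac rm\,\overline\chi(\gamma)\,q^{r\left(\Delta+\frac{\mu(1-\mu)}2-\frac13\right)}z^{-\frac{3r}mv}.
\end{equation}
The sum runs over all $\gamma$ of slope $\mu$ except the classes of $\mathcal O^{\oplus r}$. This is the theorem of Arg\"uz and Bousseau \cite[Theorem 4.1]{AB}, which builds on \cite{BDLP}, in the normalization of \cite[Section 4.2]{Ar} and combined with the tropical vertex formula \cite{GPS}. In the notation of \cite{Ar}, the $3v_j$ are $(1,1)$, $(-2,1)$, $(1,-2)$, and the exponent of $q$ is $(n_1+n_2+n_3)/3$. The slopes there lie in $(-1,0]$. This makes no difference, since the symmetry of the diagram gives $h_{r,-\mu}=h_{r,\mu}$.

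The third fact concerns broken lines. A broken line for $v_j$ is a piecewise linear path in $\R^2\setminus\{0\}$ coming from infinity. Each segment carries a monomial $cz^w$ and has direction $-w$, and the first monomial is $z^{v_j}$. At a ray $\R_{\ge0}v$ with total function $W$, the monomial is replaced by a term of $cz^wW^{|\det(w,v)|}$. Sum the final monomials of all broken lines for $v_j$ which end at a given general point. Then the sums at different points are related by crossing the rays between them \cite[Theorem 3.5]{GHKK}.

We rewrite these sums in variables $x=e(u)$ and $y$. For $\lambda\in\Q$ let $Y_\lambda:=yx^\lambda q^{-\lambda^2/2}$. Let $B$ be the monomial substitution with $Y_\lambda^{1/3}\circ B=Y^{1/3}_{\lambda+1}$, and define
\[
K_\lambda:\ \big(x^{\frac13},y^{\frac13}\big)\longmapsto\big(x^{\frac13}e^{A_\lambda(Y_\lambda)},\ y^{\frac13}e^{-\lambda A_\lambda(Y_\lambda)}\big).
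\]
The map $K_\lambda$ fixes $Y_\lambda$. Modulo a given power of $y$ it is trivial unless $\lambda$ has bounded denominator. Thus the ordered composition $K_I$ of the $K_\lambda$ over a bounded interval $I$ makes sense.

\begin{lemma}\label{lem:theta}
For $\mu\in\Q$ there are series $\vartheta^{\mu\pm}=y^{-1/3}(\theta(u)+O(y))$, whose coefficients are entire $\C^3$-valued functions of $u$ with period $3$, such that
\begin{equation}\label{eq:theta}
\vartheta^{\mu+}=\vartheta^{\mu-}\circ K_\mu,\qquad
\vartheta^{\lambda-}=\vartheta^{\mu+}\circ K_{(\mu,\lambda)}\quad(\mu<\lambda),\qquad
\vartheta_{j+1}^{(\mu+1)\pm}=\vartheta_j^{\mu\pm}\circ B .
\end{equation}
The $j$th component involves only powers $x^{-n/3}$ with $n\equiv j\pmod 3$. Moreover $F(\vartheta^{\mu\pm})$ is a constant $c$ which depends only on $\tau$.
\end{lemma}

\begin{proof}
On the cone spanned by $v_k$ and $v_{k+1}$, define the height of the exponent $av_k+bv_{k+1}$ to be $a+b$. A broken line starts with height at most $1$, and bending inside a cone lowers the height. Suppose it crosses $\R_{\ge0}v_{k+1}$ out of this cone with exponent $av_k+bv_{k+1}$. Then $a>0$, and the new exponent is $av_k+(b+3i)v_{k+1}$ with $i\le a$. Its height in the next cone is $-2a+b+3i\le a+b$. The other boundary ray is symmetric. Hence all heights are at most $1$. All exponents are congruent to $v_j$ modulo $3\Z^2$.

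Number the cones on the universal cover of $\R^2\setminus\{0\}$ by $k\in\Z$. In the $k$th cone substitute
\[
z^{v_n}=q^{-\frac5{72}}G_n\quad(n=k,k+1),\qquad G_n:=Y_n^{-\frac13}=q^{\frac{n^2}6}x^{-\frac n3}y^{-\frac13}.
\]
The sum over broken lines for $v_j$ becomes a series
\[
\sum_{l\ge0}\ \sum_{n\equiv j\ (3)}a_{l,n}(q)\,x^{-\frac n3}y^{l-\frac13},
\]
in which the $q$-order of $a_{l,n}$ is at least $-C_l(1+|n|)$. Assign the slope $k+\mu$ to the ray through $(1-\mu)v_k+\mu v_{k+1}$. Let $\vartheta_j^{\mu-}$ and $\vartheta_j^{\mu+}$ be the series just before and just after the ray of slope $\mu$.

The monomial in \eqref{eq:AB} becomes $q^{r(\Delta-1/8)}Y_\mu^r$, so a ray of non-integral slope acts by $K_\mu$. The ray of slope $k\in\Z$ has the additional factor
\[
1+q^{\frac13}z^{3v_k}=q^{\frac13}z^{3v_k}\big(1+q^{-\frac18}Y_k\big).
\]
The monomial $q^{1/3}z^{3v_k}$ accounts for the change of substitution, because $G_{k-1}G_{k+1}=q^{1/3}G_k^2$. The bracket supplies the terms $\overline\chi(\mathcal O(k)^{\oplus r})=(-1)^{r-1}/r^2$ which are missing in \eqref{eq:AB}. Negative powers of this factor may be expanded in $Y_k$: fix the power of $z^{v_{k-1}}$, clear the denominator, and note that both sides have bounded height. This proves \eqref{eq:theta} formally, the last identity being the rotational symmetry of the diagram.

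Now let $\vartheta:=\sum_j\vartheta_j^{\mu+}$, so that $\vartheta\circ B=\vartheta\circ K_{(\mu,\mu+1]}$. The term with $l=0$ is non-zero, independent of $\mu$ and invariant under $B$. It therefore equals $a(q)\sum_nG_n$, and we divide everything by $a(q)$.

We show by induction on $l$ that $\sum_na_{l,n}(q)x^{-n/3}$ converges absolutely, as a double series, for $x\ne0$ and $0<|q|<1$. Let $l\ge1$ and $\kappa:=l-\frac13$. Write the $l$th term of $\vartheta$ as $\sum_\lambda c_\lambda Y_\lambda^\kappa$. Then $c_\lambda\to0$ $q$-adically as $|\lambda|\to\infty$. Also $c_{\lambda-1}-c_\lambda=b_\lambda$, where $\sum b_\lambda Y_\lambda^\kappa$ is a finite combination of derivatives of lower terms, multiplied by monomials and by series $h_{r,\lambda'}$. It converges absolutely by induction. We have
\[
c_\lambda=\sum_{i\ge1}b_{\lambda+i}\quad(\lambda\ge0),\qquad c_\lambda=-\sum_{i\ge0}b_{\lambda-i}\quad(\lambda<0).
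\]
So the coefficient $c_\lambda q^{-\kappa\lambda^2/2}$ of $x^{\kappa\lambda}y^\kappa$ is majorized by a tail of the sequence $b_\lambda q^{-\kappa\lambda^2/2}$. That sequence decays faster than any exponential, and the induction is complete.

Finally $F$ is invariant under cyclic permutations, so $F(\vartheta^{\mu+})\circ B=F(\vartheta^{\mu+})\circ K_{(\mu,\mu+1]}$. The coefficient of $y^{-1}$ is $F(\theta)=0$. The coefficient of $y^0$ is then an entire elliptic function, hence a constant $c$. The lowest term of $F(\vartheta^{\mu+})-c$ is again $B$-invariant. It has the form $\sum c_\lambda Y_\lambda^\kappa$ with $\kappa>0$ and $c_\lambda\to0$, so it vanishes. By \eqref{eq:theta}, $c$ does not depend on $\mu$ or on the sign.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:shift}}
Let $f$ be the restriction of $y^{1/3}\vartheta^{\mu+}$ to the curve $Y_\mu=Y$, that is, to $y=Yq^{\mu^2/2}e(-\mu u)$. Then $f$ satisfies \eqref{eq:cubic} with $c$ in place of $\eta^5$.

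We work modulo $Y^k$ and let $\im u\to+\infty$. Let $N$ be the largest integer with $|x|\le|q|^{\mu+N}$. On the curve we have
\[
|Y_\lambda/Y|\le|q|^{(\lambda-\mu)N/2}\qquad(\mu<\lambda\le\mu+N).
\]
Only $O(N)$ of these $\lambda$ matter, and they satisfy $\lambda-\mu\ge1/(km)$. Hence $K_{(\mu,\mu+N]}^{-1}$ changes $\log x$ and $\log y$ by series with exponentially small coefficients. By \eqref{eq:theta}, $\vartheta^{\mu+}$ equals $\vartheta^{\mu+}\circ B^N\circ K_{(\mu,\mu+N]}^{-1}$ up to a cyclic permutation. Now $B^N(x,y)=(xq^{-N},Y_N)$, where $xq^{-N}$ stays in a compact subset of $\C^*$ and $Y_N/Y$ is exponentially small. So only the leading term survives, and $f=\theta$ up to an exponentially small relative error. The same argument applies to $\vartheta^{\mu-}$ as $\im u\to-\infty$. Since $\vartheta^{\mu+}=\vartheta^{\mu-}\circ K_\mu$, the series $f$ is admissible with
\begin{equation}\label{eq:ends}
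\alpha_+=\xi_+=0,\qquad\alpha_-=\mu A_\mu(Y),\qquad\xi_-=\frac3{2\pi i}A_\mu(Y).
\end{equation}

To find $c$, take $\mu=0$. Then $\det(\theta,D\theta,f^{(1)})=c$. Macdonald's identity for $A_2$ \cite{Mac} gives
\[
W:=\det(\theta,D\theta,D^2\theta)=2\eta^8\sum_{n\in\Z}q^{\frac{n^2}2}e(nu).
\]
Write $f^{(1)}=a\theta+bD\theta+cW^{-1}D^2\theta$. The function $b$ is meromorphic with period $1$. By \eqref{eq:ends} it tends, away from its poles, to $0$ at $+i\infty$ and to $-h_{1,0}=-\eta^{-3}$ at $-i\infty$. Its poles lie at the zeros $u_n=\frac12+n\tau$, $n\in\Z+\frac12$, of $W$. The behavior of $\theta$ under $u\mapsto u+\tau$ and $u\mapsto1-u$ shows that $D^2\theta\equiv2nD\theta$ modulo $\theta$ at $u_n$. Also $W'(u_n)=4\pi i(-1)^{n-1/2}q^{-n^2/2}\eta^{11}$. The residue theorem and Jacobi's identity give
\[
-\eta^{-3}=-2\pi i\sum_n\frac{2nc}{W'(u_n)}=-\frac{c}{\eta^{11}}\sum_n(-1)^{n-\frac12}nq^{\frac{n^2}2}=-\frac c{\eta^8}.
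\]
Thus $c=\eta^5$.

Suppose that two admissible solutions with $\alpha_+=\xi_+=0$ first differ at order $Y^k$. The difference $g$ at this order satisfies $\det(\theta,D\theta,g)=0$. So $g=a\theta+bD\theta$ with $a,b$ entire and periodic. They grow at most polynomially at $-i\infty$ and tend to $0$ at $+i\infty$, so they vanish. This proves uniqueness.

If $f$ is any admissible solution, then $e^{-\alpha_+}f(u-\xi_+)$ is the normalized solution in the variable $Ye^{-3\alpha_+}e(\mu\xi_+)$. Now \eqref{eq:shift} follows from \eqref{eq:ends}. \hfill$\square$

\section{Asymptotic formulas for $\chi(\gamma)$}\label{sec:asym}

From now on $\mu$ is fixed, and all constants may depend on it. We repeatedly use the following consequence of Cauchy's estimates. A holomorphic map from a ball in a Banach space into a much smaller concentric ball has a unique fixed point, which depends holomorphically on holomorphic parameters.

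\subsection{A bound for the minor arcs}
In this subsection $T:=\im\tau\le\frac12$, and $X\preceq X'$ means $|X|\le T^{-C}|X'|$ for some constant $C$. Put $N:=\theta\times D\theta$.

\begin{lemma}\label{lem:bounds}
The coefficients of $F$ are $\preceq1$, and for all $u$
\[
N\preceq|\theta|^2,\qquad\frac{|\theta|}{|N|^2}\preceq|\eta|^{-8}e^{-\pi(\im u)^2/T}.
\]
For $|\im u|\le2T$ we have $\theta'\preceq\theta$ and $N'\preceq N$.
\end{lemma}

\begin{proof}
Let $\phi:=\pi(\im u)^2/(3\im\tau)$ and $\phi_u:=\partial\phi/\partial u$. The quantities
\[
e^{-\phi}|\theta|,\qquad e^{-2\phi}|N|,\qquad\frac{|\theta'-2\phi_u\theta|}{|\theta|},\qquad\frac{|N'-4\phi_uN|}{|N|}
\]
are even in $u$ and periodic under $\Z+\tau\Z$. A modular transformation changes $\theta$ by an affine substitution, a Gaussian factor and a unitary matrix. It therefore changes these four quantities, the norm of $F$, and $|\eta|$ only by fixed powers of $|c\tau+d|$. If it carries $\tau$ into the standard fundamental domain, then $T\le|c\tau+d|\le1$.

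It thus suffices to show, for $\tau$ in the fundamental domain and $0\le\im u\le\frac12\im\tau$, that $F$ and the last two quantities are bounded and that $e^{3\phi}|\theta|/|N|^2\ll|q|^{-1/3}$. For bounded $\im\tau$ this holds by compactness. For large $\im\tau$ the leading terms give
\[
|\theta'|\ll|\theta|\asymp1,\qquad|N'|\ll|N|\asymp\big|q^{\frac16}e(-u/3)\big|,
\]
and the coefficients of $x_0x_1x_2$ and $x_j^3$ in $F$ are asymptotic to $1$ and $-q^{1/3}$. Since $3\phi\le\frac{4\pi}3\im u$, the claims follow.
\end{proof}

\begin{proposition}\label{prop:minor}
There is a constant $C$ such that $|h_{r,\mu}(\tau)|\le\big(T^{-C}|\eta(\tau)|^{-3}\big)^r$ for all $r$.
\end{proposition}

\begin{proof}
Let $\Lambda(u)$ be the right side of \eqref{eq:cubic} and put $\mathbf n:=\overline N/|N|^2$. We look for a solution
\[
f(u)=e^\alpha\big(\theta(u+\xi)+\varrho\,\mathbf n(u)\big)
\]
with functions $\alpha,\xi$ on $\C/3m\Z$ such that $|\alpha|,|\xi|\le T^{C_1}$. Let $C_1$ be large. By quasi-periodicity and Lemma \ref{lem:bounds}, the vectors $\theta(u+\xi)/\kappa$ and $N(u+\xi)/\kappa^2$ agree with $\theta(u)$ and $N(u)$ up to a relative error $\frac1{10}$. Here $\kappa:=e(-\lfloor\im u/T\rfloor\xi/3)$ satisfies $|\kappa|^{\pm1}\le2e^{|\im u|}$. Hence
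\[
F\big(\theta(u+\xi)+\varrho\mathbf n\big)=c_1\varrho+c_2\varrho^2+c_3\varrho^3,\qquad
|c_1|\asymp|\kappa|^2,\quad c_2\preceq\frac{|\kappa||\theta|}{|N|^2},\quad c_3\preceq\frac{|\theta|^2}{|N|^4}.
\]
Lemma \ref{lem:bounds} also gives
\begin{equation}\label{eq:force}
\frac{|\Lambda||\theta|}{|N|^2}\preceq|Y||\eta|^{-3}e^{-\pi(\im u-\mu T)^2/T}.
\end{equation}
Let $|Y|\le T^{C_2}|\eta|^3$ with $C_2$ large. Then $F(f)=\Lambda$ has a simple root $\varrho\ll|\Lambda||\kappa|^{-2}$, which is smooth in $u$ and holomorphic in $(\alpha,\xi,Y)$.

We now require that
\[
\theta(u+\xi)\,\bar\partial\alpha+\theta'(u+\xi)\,\bar\partial\xi+\varrho\,\bar\partial\mathbf n\in\C\,\mathbf n .
\]
This makes $\bar\partial f$ a multiple of $\mathbf n$. Since $\nabla F(f)\cdot\bar\partial f=\bar\partial\Lambda=0$ and $\nabla F(f)\cdot\mathbf n\ne0$, it makes $f$ holomorphic. By Cramer's rule and \eqref{eq:force}, the requirement takes the form
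\[
\bar\partial(\alpha,\xi)=V(u,\alpha,\xi,Y),\qquad V\preceq|Y||\eta|^{-3}e^{-(\im u)^2},
\]
with $V$ holomorphic in $(\alpha,\xi,Y)$. We invert $\bar\partial$ by convolution with $\frac1{3m}(\cot\frac{\pi u}{3m}+i)$ on the cylinder. For large $C_2$ we obtain a fixed point in the supremum norm, holomorphic in $Y$. It has locally $L^p$ derivatives for all $p<\infty$, so the computation above is valid. It tends exponentially to $0$ at $+i\infty$ and to constants at $-i\infty$. Thus the Taylor series of $f$ is admissible. By Proposition \ref{prop:shift}, $A_\mu=\frac{2\pi i}3\xi_-$ is holomorphic and bounded by $1$ on our disc. Cauchy's inequality finishes the proof.
\end{proof}

\subsection{Some transformation formulas}
Now let $t=-i\tau$ be small, with $|\arg t|<\frac\pi4$. Put $Q^a:=e^{-2\pi a/t}$ and $g_n(u):=Q^{(u-n)^2/6}$. We change coordinates in $\C^3$ by the matrix $\sqrt{t/3}\,(e(jk/3))_{j,k}$, which has determinant $-it^{3/2}$. By Poisson summation we then have
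\[
\theta_j=\sum_{n\equiv j\ (3)}g_n .
\]
Let $H:=x_0^3+x_1^3+x_2^3-\psi x_0x_1x_2$ be the equation of the cubic in the new coordinates. Evaluation at $u=0$ gives
\[
\psi=Q^{-\frac13}(1+O(Q)),\qquad\nabla H(\theta)=itQ^{-\frac13}\big(1+O(Q^{\frac12})\big)\,\theta\times D\theta .
\]
Since $\eta(\tau)=t^{-1/2}Q^{1/24}(1+O(Q))$, equation \eqref{eq:cubic} becomes
\begin{equation}\label{eq:dual}
H(f(u))=\Lambda(u):=e^{s-\pi t\mu^2}e(-\mu u),\qquad e^s=Q^{-\frac18}\big(1+O(Q^{\frac12})\big)Y,
\end{equation}
where the factor in front of $Y$ depends only on $t$.

We compare \eqref{eq:dual} with the simpler equation
\begin{equation}\label{eq:red}
X_n^3-Q^{-\frac13}X_{n-1}X_nX_{n+1}=\Lambda .
\end{equation}
For $X=(X_{n-1},X_n,X_{n+1})$ put
\[
a_\pm:=Q^{-\frac16}\frac{X_{n\pm1}}{X_n},\qquad\varphi_j(a):=\sum_{k\equiv j\ (3)}Q^{\frac{k^2}6}a_{\sgn k}^{|k|}.
\]
If $|a_\pm|\le2|Q|^{-1/5}$, then $\varphi_0=1+O(Q^{9/10})$ and $\varphi_{\pm1}=Q^{1/6}(a_\pm+Q^{1/2}a_\mp^2+O(Q))$. The terms $Q^{1/2}a_\pm^3$ cancel in $H(\varphi)$, and we find
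\[
H(\varphi(a))=1-a_+a_-+O\big(Q^{\frac15}\big).
\]
Let $|a_\pm|\le|Q|^{-1/5}$. By Rouch\'e's theorem the equation $e^{-\kappa}H(\varphi(e^{\kappa/2}a))=1-a_+a_-$ has a unique solution with $|\kappa|<1$. It is holomorphic in $a$ and is $O(Q^{1/5})$. Define $\Phi_n(X)\in\C^3$ by
\[
\Phi_n(X)_{n+j}:=X_ne^{-\frac\kappa3}\varphi_j\big(e^{\frac\kappa2}a\big).
\]
Then $H(\Phi_n(X))$ is exactly the left side of \eqref{eq:red}. If $a_+a_-=1$, then $\varphi(a)$ lies on the cubic and $\kappa=0$. In particular $\Phi_n(g_{n-1},g_n,g_{n+1})=\theta$.

Let $\rho:\C\to\R$ be the real-linear map with $\rho(1)=1$ and $\rho(\tau)=0$. We will use $\Phi_n$ on the strip $\Sigma_n:=\{|\rho-n|<\frac{11}{20}\}$. The next lemma describes the transition on $O_n:=\Sigma_n\cap\Sigma_{n+1}$.

\begin{lemma}\label{lem:glue}
Let $u\in O_n$, $|\beta|,|\omega|\le1$ and $|e^s|\le2$. Put
\begin{equation}\label{eq:X}
X_j:=g_j(u)\,e^{\beta+(j-u)\omega}\qquad(j=n,n+1),
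\end{equation}
and define $X_{n-1}$ by \eqref{eq:red}. There is a holomorphic $\C^2$-valued function
\[
J_n(u,\beta,\omega,e^s)\ll|Q|^{\frac15}e^{-|u-n|^2},
\]
vanishing for $e^s=0$, such that $\Phi_n(X)=\Phi_{n+1}(X')$. Here $X'_n,X'_{n+1}$ are formed as in \eqref{eq:X} from $(\beta,\omega)+J_n$, and $X'_{n+2}$ is defined by \eqref{eq:red} for $n+1$.
\end{lemma}

\begin{proof}
We have $|X_{n+1}/X_n|^{\pm1}\ll|Q|^{-1/60}$. First treat $\Lambda$ as a free variable with $|\Lambda|\le R:=|Q|^{-1/7}|X_nX_{n+1}|^{3/2}$. Then $1\le|a_+|\le|Q|^{-1/5}$ and $|a_-|\le1$. So the components $n$ and $n+1$ of $\Phi_n(X)$ equal $X_n$ and $X_{n+1}$ up to factors $1+O(Q^{1/5})$, and the third component is $O(Q^{1/6}X_n)$. The same holds symmetrically for $\Phi_{n+1}(X')$ whenever $|\log(X_j'/X_j)|\le1$.

We can therefore match the components $n$ and $n+1$ by a unique choice with $\log(X'_j/X_j)=O(Q^{1/5})$. The third components $Z,Z'$ then solve the same cubic equation. If they were distinct, $Z^2+ZZ'+Z'^2$ would be of size $|\psi X_nX_{n+1}|$, which is too large. Hence $Z=Z'$.

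For $\Lambda=0$ we have $X'_j=X_j$. So the Schwarz lemma improves the bound to $O(|Q|^{1/5}|\Lambda|/R)$. Finally write $u=n+\frac12+\mu\tau+x+x'\tau$ with $x,x'$ real and $|x|<\frac1{20}$. Then for small $t$
\[
\frac{|\Lambda(u)|}R\le|Q|^{\frac17-\frac18-\frac{x^2}2}\exp\big(-\pi x'^2\re t+O(1+|u-n|)\big)\le e^{-2|u-n|^2}.\qedhere
\]
\end{proof}

\subsection{An integral equation}
Let $\Gamma_a$ be the line $\rho=a$, oriented upwards, and put
\[
\mathcal C_a[\phi](u):=-\frac1{2\pi i}\int_{\Gamma_a}\phi(v)\,\frac\pi m\cot\frac{\pi(v-u)}m\,dv .
\]
This function has period $m$, and it increases by $\phi$ when $u$ crosses $\Gamma_a$ from left to right. We consider the following system for piecewise holomorphic functions $\beta,\omega$:
\begin{equation}\label{eq:system}
(\beta,\omega)=\sum_{n=0}^{m-1}\Big(\mathcal C_n\big[\big((v-n)L_n,\,L_n\big)\big]+\mathcal C_{n+\frac12}[J_n]\Big).
\end{equation}
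Here $J_n$ is evaluated at the values of $(\beta,\omega)$ from the left, and
\[
L_n:=\log\big(1-e^{E_n}\big),\qquad e^{E_n}:=\Lambda g_n^{-3}e^{-3b_n},\qquad b_n:=\beta+(n-u)\omega .
\]
Near $\Gamma_n$ we use the coordinate $w$ given by $u=n+\mu\tau+\eps w$, where $\eps:=\sqrt{t/\pi}$. Then
\begin{equation}\label{eq:E}
E_n=s-2\pi i\mu n+w^2-3b_n,
\end{equation}
and $\re(w^2)\le-|w|^2/\sqrt2$ on $\Gamma_n$. The function $b_k$ does not jump across $\Gamma_k$. Indeed \eqref{eq:system} gives
\begin{equation}\label{eq:b}
b_k(w)=-\frac\eps{2\pi i}\sum_{n=0}^{m-1}\int_{\Gamma_n}\mathcal K_{n-k}\big(\eps(w'-w)\big)L_n(w')\,dw'+(\text{terms from the }J_n),
\end{equation}
where $\mathcal K_j(x):=x\frac\pi m\cot\frac{\pi(x+j)}m$ is holomorphic for $|\rho(x)|<1$.

We regard \eqref{eq:system} as a fixed point problem. The unknowns are the holomorphic functions $b_n$ on $|\rho-n|<\frac14$, with norm $\sup|b_n|/(1+|u-n|)$, and the continuations of $(\beta,\omega)$ from the left to $O_n$, with the supremum norm. Choose $\delta>0$ small in terms of $m$, and then $\delta_1>0$ much smaller than $\delta^2$. We work in the ball of radius $\delta_1$ and distinguish two cases.

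\emph{Case I.} The parameter $s$ lies in
\[
\CD:=\big\{s:\ \re s<\delta_1,\ \ \mathrm{dist}\big(s,\tfrac{2\pi i}m\Z\big)>\delta^2/8\big\},
\]
or $e^s=0$. By \eqref{eq:E}, $e^{E_n}$ stays uniformly away from $[1,\infty)$ on $\Gamma_n$. We use the principal logarithm.

\emph{Case II.} The parameter is a point $w=p$ near $\Gamma_0$ with $|p|<\delta$. We put $s:=-p^2+3b_0(p)$, so that $E_0(p)=0$. For $n\ne0$ nothing changes. Let $\Gamma'$ be the line through $w_*:=2\delta\eps/|\eps|$ parallel to $\Gamma_0$. On $\Gamma'$ the function $1-e^{E_0}$ stays uniformly away from $0$. On each half of $\Gamma'\setminus\{w_*\}$ let $L_0$ be the branch which vanishes at infinity. In all formulas we replace
\begin{equation}\label{eq:push}
\int_{\Gamma_0}\phi L_0\,dw\qquad\text{by}\qquad\int_{\Gamma'}\phi L_0\,dw-2\pi i\int_p^{w_*}\phi\,dw .
\end{equation}

In both cases let $\beta_\pm,\omega_\pm$ be the limits of $\beta,\omega$ at $\pm i\infty$, and put
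\begin{equation}\label{eq:As}
A:=it(\omega_--\omega_+),\qquad s':=s-3\beta_++3\mu\tau\omega_+-\frac{9t}{4\pi}\omega_+^2 .
\end{equation}

\begin{lemma}\label{lem:solve}
For small $t$ the system has in each case a unique solution in the ball. It has norm $O(\eps)$ and is holomorphic in $e^s$, respectively in $p$. The two solutions agree if $\re p>0$ and $s(p)\in\CD$. For small $e^s$ we have $A=A_\mu(Y')$, where $Y'$ is related to $s'$ as $Y$ is to $s$ in \eqref{eq:dual}.
\end{lemma}

\begin{proof}
On the ball the $L_n$ have uniform Gaussian decay in $w$. By \eqref{eq:b}, and because the $O_n$ lie at a fixed distance from the lines $\Gamma_k$, $k\in\Z$, the $L_n$ contribute $O(\eps)$ to the norm of the right side. The $J_n$ contribute $O(Q^{1/5})$. To see this at a point $u\in O_n$, move $\Gamma_{n+1/2}$ towards the edge of $O_n$ farther from $u$, and use the jump relation if necessary. So the ball is mapped holomorphically into a ball of radius $O(\eps)$. This proves the first two statements.

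Let $\re p>0$ and $s(p)\in\CD$. Since $s(p)=-p^2+O(\eps)$, we have $|p|>\delta/3$ and $|\arg p|<\pi/3$. By Rouch\'e's theorem $p$ is the only zero of $1-e^{E_0}$ between $\Gamma_0$ and $\Gamma'$, and it is simple. Moving the contour shows that the two expressions in \eqref{eq:push} are equal. So the solutions agree by uniqueness.

Now let $e^s$ be small. On $\Sigma_n$ put $X_n:=g_ne^{b_n}$. Put $X_{n+1}:=g_{n+1}e^{b_n+\omega}$ to the right of $\Gamma_n$, and $X_{n-1}:=g_{n-1}e^{b_n-\omega}$ to its left, continuing all functions outwards from $\Gamma_n$. Since $\omega$ jumps by $L_n$, equation \eqref{eq:red} holds on $\Gamma_n$. It extends $X_{n\pm1}$ holomorphically to all of $\Sigma_n$.

Moving $\Gamma_n$ slightly in the $w$-plane shows that $\omega=O(1)$. For $x:=\rho-n\in[0,\frac{11}{20})$ we thus have
\[
|a_+|\asymp|Q|^{-\frac x3},\qquad|a_-|=\frac{|1-e^{E_n}|}{|a_+|}\ll|Q|^{\frac x3-\frac{x^2}2}\le1,
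\]
and symmetrically for $x\le0$. So $\Phi_n(X)$ is defined on $\Sigma_n$. By Lemma \ref{lem:glue} these functions glue to an entire solution $f$ of \eqref{eq:dual} with period $3m$, and $f=\theta$ for $e^s=0$. As $\im u\to\pm\infty$, the functions $\beta,\omega$ converge exponentially and $e^{E_n}$ decays like a Gaussian. Moreover
\[
g_j(u)e^{\beta+(j-u)\omega}=e^\alpha g_j(u+\xi)\qquad\text{for}\quad\xi=\frac{3t\omega}{2\pi},\quad\alpha=\beta+\frac{3t\omega^2}{4\pi}.
\]
Hence the Taylor series of $f$ is admissible, and \eqref{eq:shift} gives the last statement.
\end{proof}

\subsection{Proof of Theorem \ref{th:free}}
We expand the solution in terms of the bounded moments
\[
M_n^j:=-\frac1{2\pi i}\int_{\Gamma_n}w^jL_n\,dw\qquad(j=0,1,2).
\]
If $E_n$ is replaced by $\sigma+w^2$, these moments become
\begin{equation}\label{eq:model}
\frac{\Li_{3/2}(e^\sigma)}{2\sqrt\pi},\qquad0,\qquad-\frac{\Li_{5/2}(e^\sigma)}{4\sqrt\pi}.
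\end{equation}
For $\sigma=-p^2$ the prescription \eqref{eq:push} gives their holomorphic continuations from $\re p>0$ to the full disc. In particular
\begin{equation}\label{eq:Li}
\Li_{3/2}\big(e^{-p^2}\big)=\zeta(\tfrac32)-2\sqrt\pi\,p-\zeta(\tfrac12)p^2+O(p^4),\qquad\Li_{5/2}\big(e^{-p^2}\big)=\zeta(\tfrac52)+O(p^2).
\end{equation}

For $|j|<m$ we have, with certain constants $c_j$,
\[
\mathcal K_j(x)=\delta_{j,0}+c_jx-d_jx^2+O(x^3),\qquad d_j:=\sum_{0\ne l\equiv j\ (m)}\frac1{l^2}.
\]
Insert this into \eqref{eq:b} and \eqref{eq:E}. The coefficients of $w$ and $w^2$ in $b_k$ are $O(\eps^2)$ and $O(\eps^3)$. Completing the square gives
\[
E_k=\sigma_k+\lambda_k^2(w-w_k)^2+O\big(\eps^4(1+|w|)^3\big),\qquad\lambda_k=1+O(\eps^3),\quad w_k=O(\eps^2),
\]
where
\begin{equation}\label{eq:sigma}
\sigma_k=s-2\pi i\mu k-3\eps M_k^0-3\eps^2\sum_nc_{n-k}M_n^1+3\eps^3\sum_nd_{n-k}M_n^2+O(\eps^4).
\end{equation}
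In Case II we have $E_0(p)=0$. We may therefore alter $\sigma_0$ by $O(\eps^4)$ so that $\sigma_0=-\tilde p^{\,2}$, where $\tilde p:=\lambda_0(p-w_0)=p+O(\eps^2)$. This is a holomorphic coordinate on a slightly smaller disc. In both cases the substitution $w\mapsto\lambda_k(w-w_k)$ shows that $M_k^0$, $M_k^1$, $M_k^2$ are given by \eqref{eq:model} at $\sigma=\sigma_k$, with errors $O(\eps^3)$, $O(\eps^2)$, $O(\eps^2)$.

Letting $u\to\pm i\infty$ in \eqref{eq:system} gives, up to errors $O(Q^{1/5})$,
\[
\omega_\pm=\pm\frac{\pi i\eps}m\sum_nM_n^0,\qquad\beta_+=\mu\tau\omega_++\frac{\pi i\eps^2}m\sum_nM_n^1 .
\]
With \eqref{eq:As} we conclude that
\begin{equation}\label{eq:A}
s'=s+O(\eps^4),\qquad t^{-\frac32}A=\frac1m\sum_{n=0}^{m-1}\Li_{3/2}(e^{\sigma_n})+O(\eps^3).
\end{equation}

Next we locate the singularity of $A_\mu$, which is a critical value of $s'$ in Case II. There $\sigma_n=-2\pi i\mu n+O(|p|^2+|\eps|)$. The Fourier series of $B_2$ gives
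\[
\sum_{l\ne0}\frac{\Li_{5/2}(e(-\mu l))}{l^2}=2\pi^2\CB(\mu).
\]
So \eqref{eq:sigma} with $k=0$ becomes
\begin{equation}\label{eq:fold}
s'=-\tilde p^{\,2}+\frac{3\sqrt t}{2\pi}\Li_{3/2}\big(e^{-\tilde p^{\,2}}\big)+\frac32t^{\frac32}\CB(\mu)+O\big(|\eps|^3|\tilde p|^2+|\eps|^4\big).
\end{equation}
Thus $s'=-p^2+O(\eps)$ has exactly one critical point in $|p|<0.9\,\delta$. It is non-degenerate and lies at $p=O(\eps)$. Let $s_c$ be the critical value. The error term in \eqref{eq:fold} is holomorphic and is $O(\eps^3)$ on a fixed disc. It therefore moves the critical point by $O(\eps^3)$ and the critical value by $O(\eps^4)$. By \eqref{eq:Li},
\[
s_c=\frac{3\zeta(\frac32)}{2\pi}\sqrt t+\frac{9t}{4\pi}\Big(1+\frac{3\zeta(\frac12)}{2\pi}\sqrt t\Big)^{-1}+\frac32t^{\frac32}\CB(\mu)+O(t^2),
\]
which is the right side of \eqref{eq:smu}.

Now put $z:=s'-s_c$. In Case I we have $z=s+O(\eps)$. In Case II, $P:=\sqrt{-z}=p+O(\eps)$ is a holomorphic coordinate. Regard $A_\mu$ as a power series in $e^z$ and write
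\[
t^{-\frac32}A_\mu=\frac1m\sum_{n=0}^{m-1}\Li_{3/2}\big(e^{z-2\pi i\mu n}\big)+\mathcal E(z)=\sum_{m\mid r}\frac{e^{rz}}{r^{3/2}}+\mathcal E(z).
\]
The function $\mathcal E$ has period $2\pi i/m$. By Lemma \ref{lem:solve} and \eqref{eq:A}, it continues holomorphically to the half-plane $\re z<\delta_1/2$, slit along the segments $\frac{2\pi i}m\Z+[0,\delta_1/2)$, and it is $O(\eps)$ there. Near $z=0$ it is holomorphic in $P$ and $O(\eps)$ for $|P|<3\delta/4$. Its jump across the slit at $0$ is therefore $O(|\eps||z|^{1/2})$. Wrapping the contour in Cauchy's formula around the slits, we see that the coefficient of $e^{rz}$ in $\mathcal E$ is
\[
\ll|\eps|\Big(\int_0^\infty x^{\frac12}e^{-rx}dx+e^{-r\delta_1/3}\Big)\ll|\eps|\,r^{-\frac32}.
\]
By Watson's lemma, $r^{3/2}$ times this coefficient converges as $r\to\infty$ through multiples of $m$. By \eqref{eq:dual} we have $e^z=Y'\exp(\frac\pi{4t}-s_\mu)$ with $s_\mu=s_c+O(Q^{1/2})$. Comparing coefficients gives the formula for $h_{r,\mu}$.

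Finally, the holomorphic functions $(1+m/r)^{5/2}e^{-\pi m/(4t)}h_{r+m,\mu}/h_{r,\mu}$ are uniformly close to $1$. The Ces\`aro means of their principal logarithms converge uniformly to $-ms_\mu$. So $s_\mu$ is holomorphic, and real for real $t$. \hfill$\square$

\medskip
As a check, keep only the leading relation $s=\sigma+\frac{3\sqrt t}{2\pi}\Li_{3/2}(e^\sigma)$ in \eqref{eq:sigma}. The coefficient of $e^{2s}$ in $\Li_{3/2}(e^\sigma)$ is then $2^{-3/2}(1-3\sqrt{2t}/\pi)$. At the saddle point $t=1/(2\sqrt{c_2})$ the bracket is $1-3c_2^{-1/4}/\pi$, in agreement with \cite[Corollary 1.3]{BM}.

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor:cardy}}
Let
\[
\Psi(t):=\frac{\pi\nu t}4+\frac\pi{4t}-s_\mu(t).
\]
Cauchy's estimates give $s_\mu^{(j)}(t)\ll|t|^{1/2-j}$ for $|\arg t|\le\frac\pi6$. For large $\nu$ the function $\Psi$ therefore has a unique small positive critical point $T$. It is real-analytic in $\nu$, and
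\[
T=\nu^{-\frac12}\big(1+O(\nu^{-\frac34})\big),\qquad\Psi''(T)=\frac\pi{2T^3}\big(1+O(T^{\frac32})\big).
\]
We define $S_\mu(\Delta):=\Psi(T)$. Then $S_\mu(\Delta)=\Psi(\nu^{-1/2})+O(\nu^{-1})$, and \eqref{eq:smu} gives the stated expansion.

The exponents of $q$ in $h_{r,\mu}$ are congruent modulo $1$. Hence
\[
\overline\chi(\gamma)=\int_{-1/2}^{1/2}h_{r,\mu}(x+iT)\,e^{\pi r\nu(T-ix)/4}\,dx .
\]
If $T/2\le|x|\le\frac12$, every $\mathrm{SL}_2(\Z)$-image of $x+iT$ has imaginary part at most $4/(5T)$. Thus $\eta^{-3}\preceq e^{\pi/(5T)}$. By Proposition \ref{prop:minor} these $x$ contribute at most $\exp(rS_\mu(\Delta)-r/(10T))$, which is negligible.

For $|x|\le T/2$ we apply Theorem \ref{th:free}. Since $s_\mu'(T)$ is real, we have on this arc
\[
\re\Psi(T-ix)-\Psi(T)=-\frac{\pi x^2}{4T(T^2+x^2)}+O\big(x^2T^{-\frac32}\big)\le-\frac{x^2}{2T^3},
\]
and $\Psi'''\ll T^{-4}$. In Laplace's method the cubic term causes a relative error $O(\sqrt{T/r})$. So, uniformly in $r$,
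\[
\overline\chi(\gamma)=\frac{T^{3/2}}{r^{5/2}}\sqrt{\frac{2\pi}{r\Psi''(T)}}\,e^{rS_\mu(\Delta)}\big(1+O(T^{\frac12})\big)
=\frac2{r^3\nu^{3/2}}\,e^{rS_\mu(\Delta)}\big(1+O(\nu^{-\frac14})\big).
\]
By Vitali's theorem the last factor in Theorem \ref{th:free} converges locally uniformly as $r\to\infty$. So for fixed $\Delta$ the last factor here converges too, and its limit is positive if $\Delta_0$ is large.

The classes $\gamma/k$ have the same slope and discriminant as $\gamma$. M\"obius inversion therefore gives
\[
|\chi(\gamma)-\overline\chi(\gamma)|\le\sum_{k\mid\gamma,\ k\ge2}\frac{|\overline\chi(\gamma/k)|}{k^2}\ll e^{rS_\mu(\Delta)/2},
\]
which is also negligible. This proves Theorem \ref{th:main}. Corollary \ref{cor:cardy} follows because $\sqrt{\dim\gamma}=\frac r2\sqrt\nu+O(r\nu^{-1/2})$. \hfill$\square$

\end{document}
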